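\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb R}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\C{\mathcal C}
\def\M{\mathcal M}
\def\Q{\mathcal Q}
\def\T{\mathcal T}
\def\Z{\mathcal Z}
\def\d{\mathrm{d}}
\def\la{\langle}
\def\ra{\rangle}
\def\leq{\leqslant}
\def\geq{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\title[Self-similar profile in 1-D]
{A direct construction of the self-similar profile for the one dimensional dissipative Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the one dimensional dissipative Boltzmann equation with kernel $|x-y|^{\gamma}$ has a non-trivial integrable self-similar profile, for every $\gamma>0$ and every degree of inelasticity. The result is due to Alonso, Bagland, Cheng and Lods, who derive it from a Cauchy theory for measures and from the optimal cooling rate. Neither is needed here. Instead, (1) a change of unknown turns the steady equation, without truncation, into a fixed point problem for the law of a random variable, (2) one application of the Schauder--Tychonoff theorem solves this problem, the Dirac mass being excluded by a perturbation which vanishes at every fixed point, and (3) the form of the problem shows that the solution has a density.
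\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note is concerned with the kinetic equation
\begin{equation}\label{eq:1}
\partial_{t}f(t,x)=\Q(f,f)(t,x),\qquad t\geq0,\quad x\in\R\,,
\end{equation}
where
\begin{equation*}
\Q(f,f)(x)=\int_{\R}\big(f(x-ay)f(x+by)-f(x)f(x+y)\big)\,|y|^{\gamma}\,\d y\,.
\end{equation*}
We fix once and for all $\gamma>0$, $a\in(0,1)$ and $b=1-a$. Two particles with velocities $x$ and $y$ collide at rate $|x-y|^{\gamma}$ and leave with velocities $ax+by$ and $bx+ay$. The Maxwellian model $\gamma=0$ goes back to Ben-Naim and Krapivsky \cite{BK}.

Collisions preserve mass and momentum but dissipate energy, and the gas is expected to cool down in a self-similar way. The main result of Alonso, Bagland, Cheng and Lods \cite{ABCL} is that a self-similar profile exists for every $\gamma>0$. Our purpose is to give a simpler proof of it. The rest of this introduction contains the setting and the statement. In Section \ref{sec:fix} we define an explicit map on probability measures and find a fixed point. In Section \ref{sec:exi} we show that this fixed point yields a profile, which completes the proof. Section \ref{sec:tails} is a complement on the tails.

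\subsection{The steady problem and previous results}
Given $c>0$, set $V(t)=(1+c\gamma t)^{1/\gamma}$. The function $V(t)G(V(t)x)$ solves \eqref{eq:1} exactly when
\begin{equation}\label{steady}
c\,\frac{\d}{\d x}\big(x\,G(x)\big)=\Q(G,G)(x),\qquad x\in\R\,.
\end{equation}
There are two obstacles to solving \eqref{steady} by a fixed point argument. The collision rate is unbounded, and the Dirac mass $\delta_{0}$ is a solution which has to be avoided.

The proof in \cite{ABCL} follows the dynamical method used for granular gases in \cite{GPV,MM} and for coagulation in \cite{EMR}. Measure solutions to \eqref{eq:1} are built from $L^{1}$ solutions. Their uniqueness and stability are obtained from exponential moments and a log-Lipschitz estimate in the Kantorovich--Rubinstein distance. Upper bounds for moments of all orders, and lower bounds proved separately for $\gamma\leq1$ and $\gamma>1$, then give a compact convex set which avoids $\delta_{0}$ and is invariant under the rescaled semiflow. A stationary point in this set is finally shown to have a density. We know of no other proof. In particular, the later works \cite{ABCLT1,ABCLT2}, on uniqueness for small $\gamma$, take existence from \cite{ABCL}.

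In the Maxwellian case there is a more direct route. The steady equation can be written as an identity in law,
\begin{equation}\label{eq:maxwell}
X\overset{\text{law}}{=}e^{c\tau}(aX+bY)\,,
\end{equation}
where $X,Y,\tau$ are independent, $X$ and $Y$ have density $G$, and $\tau$ is exponential with mean one. See Bobylev, Cercignani and Gamba \cite{BCG} for the Fourier form of such identities, and Bassetti and Ladelli \cite{BL} for the probabilistic form. We shall find an exact analogue of \eqref{eq:maxwell} for $\gamma>0$ and solve it with the following classical result \cite[Theorem 5.28]{Rudin}.

\begin{theo}[\textbf{Schauder--Tychonoff}]\label{ST}
A continuous map from a nonempty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.
\end{theo}

\subsection{Notations}
We write $\la x\ra=(1+x^{2})^{1/2}$. For $s\geq0$, let $\M_{s}^{+}(\R)$ be the set of nonnegative Borel measures for which $\la x\ra^{s}$ is integrable, and let $L^{1}_{s}(\R)=L^{1}(\R,\la x\ra^{s}\d x)$. A density is identified with the measure it defines. Moments are denoted by
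\begin{equation*}
M_{p}(\mu)=\int_{\R}|x|^{p}\mu(\d x),\qquad p\geq0\,,
\end{equation*}
so that $M_{0}(\mu)$ is the mass. A measure is \emph{even} if it is invariant under $x\mapsto-x$.

The space of finite signed measures carries the weak topology given by the bounded continuous test functions, which is Hausdorff and locally convex. We use three standard facts about probability measures on Euclidean spaces \cite{Bil}: their weak topology is metrizable, tight families are relatively compact, and products of weakly convergent sequences converge weakly to the product of the limits.

\subsection{Collision operator and steady measure solutions}
For $\mu\in\M^{+}_{2+\gamma}(\R)$ and a Borel function $\phi$ with $|\phi(x)|\leq C\la x\ra^{2}$, the weak form of $\Q$ is
\begin{equation*}
\la\Q(\mu,\mu)\,;\,\phi\ra=\frac12\int_{\R^{2}}|x-y|^{\gamma}\,\Delta\phi(x,y)\,\mu(\d x)\mu(\d y)\,,
\end{equation*}
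where $\Delta\phi(x,y)=\phi(ax+by)+\phi(bx+ay)-\phi(x)-\phi(y)$.

\begin{defi}\label{defi}
A measure $\mu\in\M^{+}_{2+\gamma}(\R)$ is a weak solution to \eqref{steady} with coefficient $c$ if
\begin{equation}\label{weak}
\la\Q(\mu,\mu)\,;\,\phi\ra+c\int_{\R}x\phi'(x)\,\mu(\d x)=0
\end{equation}
for every $\phi\in\C^{1}(\R)$ with bounded derivative.
\end{defi}

\subsection{Strategy and main result}

\begin{theo}\label{existence}
Let $\gamma>0$, $a\in(0,1)$ and $c>0$. Then \eqref{steady} has an even, nonnegative weak solution $G\in L^{1}_{2+\gamma}(\R)$ with
\begin{equation*}
\int_{\R}G(x)\,\d x=1,\qquad\int_{\R}x\,G(x)\,\d x=0,\qquad M_{\gamma}(G)\geq2^{-\gamma-1}c\,.
\end{equation*}
\end{theo}

Since $L^{1}_{2+\gamma}(\R)\subset L^{1}_{\max(\gamma,2)}(\R)$, this contains \cite[Theorem 1.6]{ABCL}. (Statements of \cite{ABCL} are numbered as in the arXiv version.)

By scaling, we are free to choose both the coefficient $c$ and the normalization of the solution $\mu$. We take $c$ small, and we ask that $\nu=\la x\ra^{\gamma}\mu$, rather than $\mu$, be a probability measure. In terms of $\nu$ the collision rate is at most one, so it can be read as the probability that a collision occurs. This removes the first obstacle. To remove the second, we add a random kick whose size $\theta(\nu)$ is positive only when $M_{\gamma}(\mu)$ is small. The kick prevents $\delta_{0}$ from being a fixed point, and the test function $|x|$ shows that no other fixed point has $M_{\gamma}(\mu)$ small. Hence the kick vanishes at every fixed point, and no approximation remains to be removed.

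Besides \eqref{eq:maxwell}, the following ideas are borrowed. Constructing a measure first, and excluding an atom at the origin by comparing gain and loss there, comes from \cite[Theorem 1.5]{ABCL}. The two estimates of Lemma \ref{lem:mom} correspond to the simplest cases of \cite[Proposition 2.3 and Lemma 3.2]{ABCL}, and we prove them below. Accepting a collision with a probability proportional to its rate is standard in particle simulations, and a related device is used for the elastic equation with hard potentials in \cite{F}. Finally, Fournier and Lauren\c{c}ot \cite{FL} avoid the evolution problem for Smoluchowski's equation by a different method, based on discretization, and \cite[Section 6.2]{ABCL} asks whether such a stationary approach is possible for \eqref{steady}.

\section{The fixed point problem}\label{sec:fix}

\subsection{\textit{A priori} estimates on two moments}

\begin{lem}\label{lem:mom}
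If $\mu\in\M^{+}_{2+\gamma}(\R)$ is even, then
\begin{align}
\la\Q(\mu,\mu)\,;\,|\cdot|^{2}\ra&\leq-ab\,M_{0}(\mu)\,M_{2+\gamma}(\mu)\,,\label{eq:Q2}\\
\la\Q(\mu,\mu)\,;\,|\cdot|\ra&\geq-2^{\gamma+1}M_{1}(\mu)\,M_{\gamma}(\mu)\,.\label{eq:Q1}
\end{align}
\end{lem}

\begin{proof}
For $\phi(x)=x^{2}$ one has $\Delta\phi=-2ab(x-y)^{2}$. By evenness and convexity,
\begin{equation*}
\int_{\R}|x-y|^{2+\gamma}\mu(\d y)=\int_{\R}\frac{|x-y|^{2+\gamma}+|x+y|^{2+\gamma}}{2}\,\mu(\d y)\geq M_{0}(\mu)\,|x|^{2+\gamma},
\end{equation*}
which gives \eqref{eq:Q2}. For $\phi(x)=|x|$, the triangle inequality gives
\begin{equation*}
\Delta\phi\geq|x+y|-|x|-|y|\geq-2\min(|x|,|y|),\qquad|x-y|\leq2\max(|x|,|y|)\,.
\end{equation*}
Thus $\frac12|x-y|^{\gamma}\Delta\phi\geq-2^{\gamma}\big(|x|\,|y|^{\gamma}+|x|^{\gamma}|y|\big)$, and \eqref{eq:Q1} follows.
\end{proof}

\subsection{Definition of the map}
Set
\begin{equation*}
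c_{0}=\frac{ab}{5}\,6^{-\gamma/2}\leq\frac1{20}\,,\qquad k(x,y)=\frac{|x-y|^{\gamma}}{\la x\ra^{\gamma}\la y\ra^{\gamma}}\,.
\end{equation*}
Since $\la x\ra^{2}\la y\ra^{2}=(x-y)^{2}+(1+xy)^{2}$, we have $0\leq k\leq1$. Let $\Phi_{s}(z)$ be the solution at time $s\geq0$ of
\begin{equation*}
\dot x=c_{0}\,x\,\la x\ra^{-\gamma},\qquad x(0)=z\,.
\end{equation*}
It is continuous in $(s,z)$ and odd in $z$, it has the sign of $z$, and
\begin{equation}\label{eq:flow}
|z|\leq|\Phi_{s}(z)|\leq e^{c_{0}s}|z|\,.
\end{equation}
We work in the set
\begin{equation*}
\Z=\big\{\nu\text{ even probability measure on }\R\,;\ M_{2}(\nu)\leq2\big\}\,.
\end{equation*}
With $\nu\in\Z$ we associate the even measure $\mu\in\M_{2+\gamma}^{+}(\R)$ and the number $\theta\in[0,c_{0}]$ given by
\begin{equation}\label{eq:mutheta}
\mu(\d x)=\la x\ra^{-\gamma}\nu(\d x),\qquad\theta=\theta(\nu)=\max\big\{c_{0}-2^{\gamma+1}M_{\gamma}(\mu)\,,\,0\big\}\,.
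\end{equation}
Take five independent random variables: $X$ and $Y$ with law $\nu$, $U$ uniform on $(0,1)$, $\sigma$ uniform on $\{-1,1\}$, and $\tau$ with density $e^{-s}$ on $(0,\infty)$. Put
\begin{equation*}
X'=\begin{cases}aX+bY&\text{if }U<k(X,Y),\\ X&\text{otherwise,}\end{cases}
\qquad\quad W=\Phi_{\tau}(X'+\theta\sigma)\,,
\end{equation*}
and \emph{define $\T\nu$ to be the law of $W$}. The collision and the flow produce the two terms of \eqref{weak}, as we now check.

\begin{lem}\label{lem:id}
Let $\nu\in\Z$. For every Borel function $\phi$ with $|\phi(x)|\leq C\la x\ra^{2}$,
\begin{equation}\label{eq:coll}
\E\phi(X')-\E\phi(X)=\E\big[k(X,Y)\big(\phi(aX+bY)-\phi(X)\big)\big]=\la\Q(\mu,\mu)\,;\,\phi\ra\,.
\end{equation}
For every $\phi\in\C^{1}(\R)$ with bounded derivative,
\begin{equation}\label{eq:drift}
\E\phi(W)-\E\phi(X'+\theta\sigma)=c_{0}\,\E\big[W\phi'(W)\la W\ra^{-\gamma}\big]\,.
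\end{equation}
This also holds for $\phi(x)=|x|$, with $x\phi'(x)=|x|$.
\end{lem}

\begin{proof}
The first equality in \eqref{eq:coll} comes from averaging over $U$. The second follows by symmetrizing in $(X,Y)$, since $k(x,y)\nu(\d x)\nu(\d y)=|x-y|^{\gamma}\mu(\d x)\mu(\d y)$.

Next, fix $z$ and write $x_{s}=\Phi_{s}(z)$. The function $s\mapsto\phi(x_{s})$ is $\C^{1}$, even for $\phi=|\cdot|$, because $x_{s}$ has the sign of $z$. An integration by parts, justified by \eqref{eq:flow} and $c_{0}<1$, gives
\begin{equation*}
\int_{0}^{\infty}\phi(x_{s})\,e^{-s}\,\d s-\phi(z)=c_{0}\int_{0}^{\infty}x_{s}\,\phi'(x_{s})\la x_{s}\ra^{-\gamma}e^{-s}\,\d s\,.
\end{equation*}
Taking $z=X'+\theta\sigma$ and then expectations, we obtain \eqref{eq:drift}.
\end{proof}

\subsection{Existence of a fixed point}

\begin{prop}\label{prop:fix}
There exists $\nu\in\Z$ such that $\T\nu=\nu$.
\end{prop}

\begin{proof}
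The set $\Z$ is nonempty, convex and tight. It is closed because $M_{2}$ is lower semicontinuous, hence it is compact. By Theorem \ref{ST}, it suffices to show that $\T$ maps $\Z$ continuously into itself.

\emph{Invariance.} Let $\nu\in\Z$. Changing the signs of $X$, $Y$ and $\sigma$ changes the sign of $W$, so $\T\nu$ is even. By Jensen's inequality,
\begin{equation*}
M_{0}(\mu)=\E\big[(1+X^{2})^{-\gamma/2}\big]\geq3^{-\gamma/2}\,.
\end{equation*}
Moreover $|x|^{2+\gamma}\la x\ra^{-\gamma}\geq2^{-\gamma/2}(x^{2}-1)$ for all $x$, since $\la x\ra\leq\sqrt2\,|x|$ when $|x|\geq1$. Therefore \eqref{eq:coll} and \eqref{eq:Q2} give
\begin{equation*}
\E|X'|^{2}\leq M_{2}(\nu)-ab\,3^{-\gamma/2}M_{2+\gamma}(\mu)\leq(1-5c_{0})M_{2}(\nu)+5c_{0}\leq2-5c_{0}\,.
\end{equation*}
Using \eqref{eq:flow}, independence and $\theta^{2}\leq c_{0}$, we conclude that
\begin{equation*}
M_{2}(\T\nu)\leq\E\big[e^{2c_{0}\tau}\big]\,\big(\E|X'|^{2}+\theta^{2}\big)\leq\frac{2-4c_{0}}{1-2c_{0}}=2\,.
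\end{equation*}

\emph{Continuity.} The map $\nu\mapsto\theta(\nu)$ is continuous, because $|x|^{\gamma}\la x\ra^{-\gamma}$ is bounded and continuous. If $\phi$ is bounded and continuous, then so is $H(z,t)=\E\,\phi\big(\Phi_{\tau}(z+t\sigma)\big)$. Now $\E\phi(W)$ is the integral of the bounded continuous function
\begin{equation*}
(x,y,t)\longmapsto k(x,y)\,H(ax+by,t)+\big(1-k(x,y)\big)H(x,t)
\end{equation*}
against $\nu\otimes\nu\otimes\delta_{\theta(\nu)}$. It thus depends continuously on $\nu$.
\end{proof}

\section{Existence of a steady solution}\label{sec:exi}

In this section $\nu\in\Z$ is a fixed point of $\T$, and $\mu$, $\theta$ are given by \eqref{eq:mutheta}. Since $W$ and $X$ now have the same law, \eqref{eq:drift} becomes
\begin{equation}\label{eq:fix}
\E\phi(X)=\E\phi(X'+\theta\sigma)+c_{0}\int_{\R}x\phi'(x)\,\mu(\d x)\,.
\end{equation}

\subsection{Lower bound for the moment of order $\gamma$}

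\begin{prop}\label{prop:lower}
One has $\theta=0$, that is, $M_{\gamma}(\mu)\geq2^{-\gamma-1}c_{0}$. Moreover, $\mu$ is a weak solution to \eqref{steady} with coefficient $c_{0}$.
\end{prop}

\begin{proof}
Take $\phi=|\cdot|$ in \eqref{eq:fix}. Since $\E|X'+\theta\sigma|\geq\E|X'|$ by convexity, \eqref{eq:coll} and \eqref{eq:Q1} give
\begin{equation*}
0\geq\E|X'|-\E|X|+c_{0}M_{1}(\mu)\geq M_{1}(\mu)\big(c_{0}-2^{\gamma+1}M_{\gamma}(\mu)\big)\,.
\end{equation*}
Suppose that $\theta>0$. The right-hand side then equals $\theta M_{1}(\mu)$, so $M_{1}(\mu)=0$ and $X=Y=X'=0$ almost surely. But then \eqref{eq:fix} with $\phi=|\cdot|$ reads $0=\theta$, a contradiction. Hence $\theta=0$, and inserting \eqref{eq:coll} into \eqref{eq:fix} gives \eqref{weak} with $c=c_{0}$.
\end{proof}

\subsection{The fixed point is an $L^{1}$ function}

\begin{prop}\label{prop:L1}
The measures $\nu$ and $\mu$ are absolutely continuous.
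\end{prop}

\begin{proof}
Since $\theta=0$, $\nu$ is the law of $\Phi_{\tau}(X')$. For $z\neq0$, the map $s\mapsto\Phi_{s}(z)$ is $\C^{1}$ with nonvanishing derivative, so $\Phi_{\tau}(z)$ has a density. On the other hand, $\Phi_{\tau}(0)=0$. Conditioning on $X'$, we see that $\nu$ is absolutely continuous on $\R\setminus\{0\}$ and that $\nu(\{0\})=\PP(X'=0)$. In view of this equality, \eqref{eq:coll} with $\phi=\mathbf 1_{\{0\}}$ gives
\begin{equation*}
\E\big[k(X,Y)\mathbf 1_{\{aX+bY=0\}}\big]=\E\big[k(X,Y)\mathbf 1_{\{X=0\}}\big]=\nu(\{0\})\,M_{\gamma}(\mu)\,.
\end{equation*}
If $aX+bY=0$ and $k(X,Y)>0$, then $X=-bY/a\neq0$. This event has probability zero, because $X$ is independent of $Y$ and has no atom outside the origin. Thus $\nu(\{0\})M_{\gamma}(\mu)=0$, and $\nu(\{0\})=0$ by Proposition \ref{prop:lower}.
\end{proof}

\subsection{Proof of Theorem \ref{existence}}
It remains to rescale. Let $g$ be the density of $\mu$, let $m=M_{0}(\mu)>0$, and set
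\begin{equation*}
G(x)=\frac{1}{m\lambda}\,g\Big(\frac x\lambda\Big),\qquad\text{where}\quad\lambda^{\gamma}=\frac{c\,m}{c_{0}}\,.
\end{equation*}
Then $G\in L^{1}_{2+\gamma}(\R)$ is an even probability density, so its momentum is zero. Given $\phi\in\C^{1}(\R)$ with bounded derivative, Proposition \ref{prop:lower} applied to $\phi(\lambda\,\cdot)$ yields
\begin{align*}
\la\Q(G,G)\,;\,\phi\ra&=\frac{\lambda^{\gamma}}{m^{2}}\,\la\Q(\mu,\mu)\,;\,\phi(\lambda\,\cdot)\ra\\
&=-\frac{c}{m}\int_{\R}\lambda x\,\phi'(\lambda x)\,g(x)\,\d x=-c\int_{\R}x\phi'(x)\,G(x)\,\d x\,.
\end{align*}
Finally, $M_{\gamma}(G)=(c/c_{0})M_{\gamma}(\mu)\geq2^{-\gamma-1}c$. \qed

\section{Concluding remarks on the tails}\label{sec:tails}

The invariant set used in \cite{ABCL} includes bounds on moments of every order, so the profile obtained there has exponential tails. This is not part of the existence statement, and it played no role above. The same bounds, with the same constants, can be read off the steady equation.

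\begin{prop}\label{prop:tails}
The profile $G$ of Theorem \ref{existence} satisfies
\begin{equation}\label{eq:allmom}
M_{p}(G)\leq\Big(\frac{2c\,p}{1-a^{p}-b^{p}}\Big)^{p/\gamma}\qquad\forall\,p\geq2\,.
\end{equation}
In particular, $\int_{\R}\exp(\alpha|x|^{\gamma})\,G(x)\,\d x<\infty$ for $0<\alpha<ab/(e\,c\,\gamma)$.
\end{prop}

\begin{proof}
Let $p\geq2$ be such that $M_{p}(G)<\infty$, and let $\phi(x)=|x|^{p}$. The functions $\phi_{r}(x)=p\int_{0}^{|x|}\min(s,r)^{p-1}\d s$ are admissible in \eqref{weak} and converge pointwise to $\phi$ as $r\to\infty$. They satisfy $x\phi_{r}'(x)\leq p|x|^{p}$ and, being convex, $-\Delta\phi_{r}\geq0$. By Fatou's lemma,
\begin{equation*}
\frac12\int_{\{xy<0\}}|x-y|^{\gamma}\big(-\Delta\phi(x,y)\big)G(x)G(y)\,\d x\,\d y\leq c\,p\,M_{p}(G)\,.
\end{equation*}
When $xy<0$ we have $|ax+by|^{p}\leq a^{p}|x|^{p}+b^{p}|y|^{p}$, and likewise with $a$ and $b$ exchanged, so
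\begin{equation}\label{eq:opp}
-\Delta\phi(x,y)\geq(1-a^{p}-b^{p})\big(|x|^{p}+|y|^{p}\big)\,.
\end{equation}
On the same set, $|x-y|\geq\max(|x|,|y|)$. Since each half-line carries mass $\frac12$, we obtain
\begin{equation*}
\tfrac12(1-a^{p}-b^{p})\,M_{p+\gamma}(G)\leq c\,p\,M_{p}(G)\,.
\end{equation*}
By induction from $p=2$, all moments are finite, and this inequality holds for every $p\geq2$. Jensen's inequality $M_{p}(G)^{1+\gamma/p}\leq M_{p+\gamma}(G)$ then gives \eqref{eq:allmom}. Finally, $1-a^{p}-b^{p}\geq2ab$ and $n^{n}\leq e^{n}n!$, so that $M_{n\gamma}(G)\leq n!\,\big(e\,c\,\gamma/(ab)\big)^{n}$ for all integers $n\geq2/\gamma$. Summing the exponential series proves the last claim.
\end{proof}

\begin{nb}
In the arXiv version of \cite{ABCL}, the proof of Proposition 2.3 uses the pointwise bound $-\Delta|\cdot|^{p}\geq(1-a^{p}-b^{p})|x-y|^{p}$. This is an identity for $p=2$, but it can fail for $p>2$: for $a=\frac12$, $x=-y=1$ and $p=3$ it reads $2\geq6$. This is why we use \eqref{eq:opp} and the evenness of $G$ instead.
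\end{nb}

\end{document}
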